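\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tei}{\mathcal{T}}
\newcommand{\ttei}{\widetilde{\mathcal{T}}}
\newcommand{\eu}{\operatorname{eu}}

\begin{document}

\title[Penner coordinates and isometric circles]
{Penner coordinates for closed surfaces via isometric circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev's theorem on Penner coordinates for closed surfaces is reduced to a
linear difference equation on a cycle.
\end{abstract}

\maketitle

\section{Introduction}

Penner \cite{Pe} parametrized the decorated Teichm\"uller space of a punctured
surface by the $\lambda$-lengths of the edges of an ideal triangulation. By
attaching signs to the triangles, Kashaev carried these coordinates over to
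non-Fuchsian representations \cite{Ka1} and then to closed surfaces
\cite{Ka2}, where the $\lambda$-lengths satisfy one relation. We give a short
and elementary proof of the results of \cite{Ka2}.

Fix a closed oriented surface $S$ of genus $g>1$ with a base point $x_0$. Put
$\pi_1=\pi_1(S,x_0)$ and $G=PSL(2,\R)$, and write
$R\subset\operatorname{Hom}(\pi_1,G)$ for the set of representations of Euler
number $2-2g$. Goldman \cite{Go} showed that $R$ is a connected component,
that its elements are discrete and faithful, and that $\tei=R/G$ is the
Teichm\"uller space. With $\Omega$ standing for the space of horocycles in
$\bH^2$, the object to be parametrized is the bundle
\begin{equation}
\phi\colon\ttei=R\times_G\Omega\to\tei .
\end{equation}

For concentric horocycles $h,h'$, set $\lambda(h,h')=0$. Otherwise take a
horocycle touching both, and let $\lambda(h,h')$ be the length of its arc
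between the points of contact. Each $\alpha\in\pi_1$ gives a function
\begin{equation}
\lambda_\alpha=\lambda_{\alpha^{-1}}\colon\ttei\to\R_{\ge0},\qquad
[\rho,h]\mapsto\lambda(\rho(\alpha)h,h).
\end{equation}

Let $\tau$ be a triangulation of $S$ whose only vertex is $x_0$. Its set
$\tau_1$ of edges has $6g-3$ elements, and its set $\tau_2$ of triangles has
$4g-2$. Edges are loops at $x_0$, so we may define
\begin{equation}
\ttei_{\tau_1}=\{m\in\ttei\mid\lambda_e(m)>0\ \ \forall e\in\tau_1\},\qquad
J_{\tau_1}=(\lambda_e)_{e\in\tau_1}\colon\ttei_{\tau_1}\to\R_{>0}^{\tau_1}.
\end{equation}
If $f\in\R_{>0}^{\tau_1}$ takes the values $a,b,c$ on the sides of a triangle
$t$, we put
\begin{equation}
H_t(f)=\frac a{bc}+\frac b{ca}+\frac c{ab}=\frac{a^2+b^2+c^2}{abc},
\end{equation}
and then
\begin{equation}
\psi_{\tau,t}=-H_t+\sum_{s\in\tau_2\setminus\{t\}}H_s,\qquad
\psi_\tau=\prod_{t\in\tau_2}\psi_{\tau,t}.
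\end{equation}
The main theorem of \cite{Ka2} is the following.

\begin{theorem}[Kashaev]\label{thm:1}
For every $\tau$, the map $J_{\tau_1}$ is a homeomorphism from
$\ttei_{\tau_1}$ onto
$\psi_\tau^{-1}(0)=\bigsqcup_{t\in\tau_2}\psi_{\tau,t}^{-1}(0)$.
\end{theorem}

The second theorem of \cite{Ka2} describes the locus where a $\lambda$-length
vanishes. Let $\alpha$ be an edge of a one-vertex triangulation, and let
$\ell_\alpha\colon\tei\to\R_{>0}$ be its geodesic length function. Let $\tau$
be the result of flipping $\alpha$, and let $t,t'$ be the two triangles of
$\tau$ adjacent to the new edge, in either order. The set of sides of $t$ is
denoted by $t_1$.

\begin{theorem}[Kashaev]\label{thm:2}
In this situation:
\begin{description}
\item[(i)] $\lambda_\alpha^{-1}(0)$ is contained in $\ttei_{\tau_1}$, and
$J_{\tau_1}$ sends it into
$\psi_{\tau,t}^{-1}(0)\cup\psi_{\tau,t'}^{-1}(0)$;
\item[(ii)] the part $\ttei(\alpha,t)$ of $\lambda_\alpha^{-1}(0)$ sent into
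$\psi_{\tau,t}^{-1}(0)$ is mapped homeomorphically onto
$\R_{>0}\times\R_{>0}^{\tau_1\setminus t_1}$ by
$\bigl(\ell_\alpha\circ\phi,\,(\lambda_e)_{e\notin t_1}\bigr)$;
\item[(iii)] two points of $\ttei(\alpha,t)$ with the same value of
$\ell_\alpha\circ\phi$ lie in the same fibre of $\phi$ if and only if their
vectors $(\lambda_e)_{e\notin t_1}$ are proportional.
\end{description}
\end{theorem}

The proof of Theorem~\ref{thm:1} in \cite{Ka2} removes a disk from $S$ and,
as in \cite{Ka1}, represents the edge-path groupoid of a complex of truncated
triangles. The Euler number is found by subdividing this complex and
identifying, case by case, the homotopy classes of three families of loops in
$G$. For punctured surfaces, Yang \cite[Section~2]{Ya} obtains the
corresponding formula from the area of a pseudo-developing map, while quoting
the parametrization itself from \cite{Ka1}.

We work on the closed surface and use no auxiliary complex, groupoid or
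developing map. Once the horocycle is placed at $\infty$, we take as unknowns
the real numbers $\rho(\alpha)\infty$, one for each oriented edge $\alpha$.
In these unknowns the relations of $\pi_1$ are linear: they prescribe the
difference between the values on any two edges adjacent at $x_0$. The relation
$\psi_{\tau,t}=0$ says that the differences add up to zero, and the constant
of summation is the conjugation ambiguity. The signs of the differences
determine the Euler number. Apart from the definition of that number, the
proof of Theorem~\ref{thm:1} quotes nothing, not even Goldman's theorem.

\begin{remark}
The ingredients have classical sources. The points $\rho(\alpha)\infty$ are
centres of Ford's isometric circles \cite{Fo}, and differences of such centres
are J{\o}rgensen's parameters for punctured torus groups \cite{Jo,ASWY}.
Formula~\eqref{eq:lambda}, the quantities $a/bc$ and the
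equations~\eqref{eq:couple} belong to Penner's theory \cite{Pe}, and the signs
come from \cite{Ka1}. Lemma~\ref{lem:2} is a case of the known comparison
between the Euler and orientation cocycles \cite[Lemma~2.1]{Io}, which goes
back to the estimates of Milnor and Wood \cite{Mi,Wo}. Our contribution is to
use the centres to linearize the problem. The deduction of
Theorem~\ref{thm:2} from Theorem~\ref{thm:1} follows the calculation in
\cite{Ka2}.
\end{remark}

Section~\ref{sec:2} contains two lemmas on the equation $A_1A_2A_3=1$ in $G$.
Theorem~\ref{thm:1} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:2}
in Section~\ref{sec:4}.

\section{The triangle relation in $PSL(2,\R)$}\label{sec:2}

We use the upper half-plane model. The stabilizer of the horocycle
$h_0=\{\operatorname{Im}z=1\}$ is the group $N$ of real translations. For
$A\in G$, let $|A|$ be the absolute value of the lower left entry of $A$. It
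depends only on the double coset $NAN$, and
\begin{equation}\label{eq:lambda}
\lambda(Ah_0,h_0)=|A|.
\end{equation}
Indeed, both sides vanish if $A\infty=\infty$. Otherwise, move a horocycle
touching $Ah_0$ and $h_0$ to $h_0$. These two then become $U_ph_0$ and
$U_qh_0$ for some $p,q\in\R$, where $U_pz=p-1/z$, and the points of contact
are $p+i$ and $q+i$. Since $A\in NU_q^{-1}U_pN$, both sides equal $|p-q|$.

Let $G^*=\{A\in G\mid A\infty\ne\infty\}$. For
$A=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G^*$ we
have $A\infty=a/c$ and $A^{-1}\infty=-d/c$, and $ad-bc=1$ gives
\begin{equation}\label{eq:normal}
(Az-A\infty)(A^{-1}\infty-z)=|A|^{-2}.
\end{equation}
The map $A\mapsto(A\infty,A^{-1}\infty,|A|)$ is a homeomorphism
$G^*\to\R\times\R\times\R_{>0}$, under which inversion exchanges the first two
coordinates.

\begin{lemma}\label{lem:1}
Let $A_1,A_2,A_3\in G^*$. With indices modulo $3$, put $a_i=|A_i|$ and
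$d_i=A_{i+1}^{-1}\infty-A_{i+2}\infty$. Then $A_1A_2A_3=1$ if and only if
there is a sign $\varepsilon=\pm1$ such that
\begin{equation}\label{eq:gap}
d_i=\varepsilon\,\frac{a_i}{a_{i+1}a_{i+2}},\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
The product $A_{i-1}A_iA_{i+1}$ fixes $\infty$ exactly when $A_i$ sends
$A_{i+1}\infty$ to $A_{i-1}^{-1}\infty$. By \eqref{eq:normal}, this means
\begin{equation}\label{eq:couple}
d_{i+1}d_{i-1}=a_i^{-2}.
\end{equation}
These three equations in $d_1,d_2,d_3$ have exactly the two
solutions~\eqref{eq:gap}, which proves necessity. Conversely, if they hold,
then $P=A_1A_2A_3$ and its conjugates $A_1^{-1}PA_1$ and $A_3PA_3^{-1}$ all
fix $\infty$. So $P$ fixes $\infty$, $A_1\infty$ and $A_3^{-1}\infty$. These
points are distinct because $d_2\ne0$, and hence $P=1$.
\end{proof}

\subsection{Lifts to the real line}
Identify $\R/\Z$ with $\R\cup\{\infty\}$ by $s\mapsto-\cot\pi s$. This map
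sends $0$ to $\infty$ and is increasing on $(0,1)$. The universal covering
group of $G$ consists of the lifts of elements of $G$ to $\R$. They are
increasing homeomorphisms commuting with $T\colon s\mapsto s+1$.

For $A\in G^*$, let $\tilde A$ be the lift with $0<\tilde A(0)<1$. From
$\tilde A(-1)<0<\tilde A(0)$ we get $-1<\tilde A^{-1}(0)<0$, so that
\begin{equation}\label{eq:inverse}
\widetilde{A^{-1}}=T\tilde A^{-1}.
\end{equation}

\begin{lemma}\label{lem:2}
If the conditions of Lemma~\ref{lem:1} hold, then
$\tilde A_1\tilde A_2\tilde A_3$ equals $T$ for $\varepsilon=1$ and $T^2$ for
$\varepsilon=-1$.
\end{lemma}

\begin{proof}
The product is $T^n$ for some integer $n$. The number
$s=\tilde A_1\tilde A_2(0)=n+\tilde A_3^{-1}(0)$ lies in $(n-1,n)$, and
$0<\tilde A_1(0)<s<\tilde A_1(1)<2$. Thus $n\in\{1,2\}$, and
\[
n=1\iff s<1\iff\tilde A_2(0)<\tilde A_1^{-1}(1)=\widetilde{A_1^{-1}}(0).
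\]
The last inequality says that $A_2\infty<A_1^{-1}\infty$, that is, $d_3>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Let $E$ be the set of oriented edges of $\tau$, and let $\bar\alpha$ be the
reverse of $\alpha\in E$. A \emph{corner} of a triangle is a triple
$(\alpha,\beta,\gamma)$ listing its sides as they are traversed
counterclockwise; each triangle has three corners. The group $\pi_1$ is
generated by $E$, subject to the relations $\alpha\bar\alpha=1$ and, for all
corners, $\alpha\beta\gamma=1$. We picture the corner $(\alpha,\beta,\gamma)$
as the angle at $x_0$ from the outgoing edge $\beta$ to the outgoing edge
$\bar\alpha$. Since there is only one vertex, \emph{the steps
$\beta\to\bar\alpha$, one for each corner, arrange $E$ in a single cycle},
namely the link of $x_0$.

As $\Omega=G/N$, the map $\rho\mapsto[\rho,h_0]$ identifies $R/N$ with
$\ttei$. By \eqref{eq:lambda}, the subset $\ttei_{\tau_1}$ consists of the
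classes of those $\rho\in R$ for which $\rho(E)\subset G^*$.

\subsection{The difference equation}
By \eqref{eq:normal}, the maps $\rho\colon E\to G^*$ with
$\rho(\bar\alpha)=\rho(\alpha)^{-1}$ correspond homeomorphically to the pairs
$(f,x)\in\R_{>0}^{\tau_1}\times\R^E$, through
\begin{equation}
f_\alpha=f_{\bar\alpha}=|\rho(\alpha)|,\qquad x_\alpha=\rho(\alpha)\infty .
\end{equation}
Conjugation by $N$ preserves $f$ and adds an arbitrary constant to $x$. By
Lemma~\ref{lem:1}, the map $\rho$ defines a representation of $\pi_1$ if and
only if there are signs $\varepsilon_t=\pm1$, $t\in\tau_2$, such that
\begin{equation}\label{eq:diff}
x_{\bar\alpha}-x_\beta=\varepsilon_t\,\frac{f_\gamma}{f_\alpha f_\beta}
\qquad\text{for each corner $(\alpha,\beta,\gamma)$ of each $t$.}
\end{equation}
The signs are then determined by $\rho$. Given $f$ and $\varepsilon$,
system~\eqref{eq:diff} prescribes the increments of $x$ along a cycle. It is
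therefore solvable if and only if the increments add up to zero:
\begin{equation}\label{eq:sum}
\sum_{t\in\tau_2}\varepsilon_tH_t(f)=0.
\end{equation}
The solution is then unique up to an additive constant. So the $N$-conjugacy
classes of representations with $\rho(E)\subset G^*$ are in bijection with
the pairs $(f,\varepsilon)$ satisfying \eqref{eq:sum}.

\subsection{The Euler number}
Recall the definition of $\eu(\rho)$ as an obstruction. One lifts the elements
$\rho(\alpha)$, $\alpha\in E$, so that opposite edges receive inverse lifts.
The product of the lifts counterclockwise around a triangle is a power of $T$,
and $\eu(\rho)$ is the sum of the exponents over all triangles. (The sign
convention is that of \cite{Ka2}. It does not affect the theorem, since
conjugation by $z\mapsto-\bar z$ changes the sign of $\eu$ and preserves
$\lambda$.)

Suppose that $\varepsilon_t=-1$ for exactly $n$ triangles. For the lifts
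$\widetilde{\rho(\alpha)}$, the exponents add up to $(4g-2)+n$ by
Lemma~\ref{lem:2}. By \eqref{eq:inverse}, we make opposite lifts inverse to
each other by multiplying one lift per edge by $T^{-1}$. Hence
\begin{equation}
\eu(\rho)=(4g-2)+n-(6g-3)=1-2g+n .
\end{equation}
So $\rho\in R$ if and only if exactly one triangle $t$ has $\varepsilon_t=-1$.
In that case \eqref{eq:sum} reads $\psi_{\tau,t}(f)=0$.

\subsection{The inverse map}
We have obtained a bijection from $\ttei_{\tau_1}$ to the set of pairs $(f,t)$
with $\psi_{\tau,t}(f)=0$. Its first component is the continuous map
$J_{\tau_1}$. For $t\ne t'$ we have
\[
\psi_{\tau,t}+\psi_{\tau,t'}=2\sum_{s\ne t,t'}H_s>0,
\]
because $4g-2>2$. The closed sets $\psi_{\tau,t}^{-1}(0)$ are thus pairwise
disjoint, and $J_{\tau_1}$ is a bijection onto their union
$\psi_\tau^{-1}(0)$. On each of these finitely many sets, we can solve
\eqref{eq:diff} by taking for $x$ the partial sums of the increments, starting
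from a fixed edge. This solution is continuous in $f$, and therefore so is
$J_{\tau_1}^{-1}$. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

Let $\eta$ be the new edge of $\tau$, oriented so that $t$ and $t'$ have
corners $(\eta,\beta,\gamma)$ and $(\bar\eta,\delta,\kappa)$ respectively.
Orient $\alpha$ so that $\alpha=\gamma\delta$ in $\pi_1$.

\subsection{Part (i)}
We use two facts from \cite[Section~4]{Ep} about simple loops at $x_0$ which
bound no disk in the orientable surface $S$. Such a loop is neither trivial
nor a proper power in $\pi_1$, and two such loops that are equal in $\pi_1$
are isotopic relative to $x_0$. Since $\alpha$ is not isotopic to an edge of
$\tau$, it does not lie in a cyclic subgroup of $\pi_1$ together with such an
edge. Every $\rho\in R$ is discrete and faithful \cite{Go}, so the stabilizer
of $\infty$ in $\pi_1$ is cyclic. Thus, if $\rho(\alpha)$ fixes $\infty$, no
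edge of $\tau$ does. This proves
$\lambda_\alpha^{-1}(0)\subset\ttei_{\tau_1}$.

On $\ttei_{\tau_1}$, the condition $\lambda_\alpha=0$ means
$\rho(\delta)\infty=\rho(\gamma)^{-1}\infty$, that is,
$x_\delta=x_{\bar\gamma}$. Adding the equations~\eqref{eq:diff} for the
corners $(\gamma,\eta,\beta)$ and $(\bar\eta,\delta,\kappa)$ gives
\[
x_{\bar\gamma}-x_\delta
=\frac1{f_\eta}\left(\varepsilon_t\frac{f_\beta}{f_\gamma}
+\varepsilon_{t'}\frac{f_\kappa}{f_\delta}\right).
\]
Hence $\lambda_\alpha=0$ if and only if $\varepsilon_t=-\varepsilon_{t'}$ and,
for some $r>0$,
\begin{equation}\label{eq:ratio}
f_\beta=rf_\kappa,\qquad f_\gamma=rf_\delta .
\end{equation}
In particular, the triangle with sign $-1$ is $t$ or $t'$.

\subsection{Part (ii)}
By Theorem~\ref{thm:1} and the preceding paragraph, $J_{\tau_1}$ identifies
$\ttei(\alpha,t)$ with the set of solutions of \eqref{eq:ratio} and
$\psi_{\tau,t}=0$. Under \eqref{eq:ratio}, the last equation becomes
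\begin{equation}\label{eq:eta}
(r^{-2}-1)\frac{f_\eta}{f_\delta f_\kappa}=\sum_{s\ne t,t'}H_s(f).
\end{equation}
The right side is positive and does not involve $f_\eta$. So \eqref{eq:eta}
forces $r<1$, and then determines $f_\eta$.

The cycle $E$ has length $12g-6>2$. Hence the sides of a triangle are three
distinct edges, and $\kappa\ne\bar\beta$, $\delta\ne\bar\gamma$. The only
possible coincidences among the four outer sides are thus $\delta=\bar\beta$
and $\kappa=\bar\gamma$, and they cannot both occur since $S\ne t\cup t'$. In
every case, \eqref{eq:ratio} and \eqref{eq:eta} express $f_\beta$, $f_\gamma$
and $f_\eta$ uniquely and continuously in terms of $r\in(0,1)$ and the values
of $f$ outside $t_1$, all of which are arbitrary.

It remains to identify $r$. Write \eqref{eq:normal} for $\rho(\gamma)$ at the
point $\rho(\delta)z$, and divide it by \eqref{eq:normal} for $\rho(\delta)$
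at $z$. As $x_{\bar\gamma}=x_\delta$, the result is
\[
\rho(\alpha)z-x_\gamma=r^{-2}(z-x_{\bar\delta}).
\]
So $\ell_\alpha=-2\log r$, which proves (ii). We also see that $\infty$ is the
attracting fixed point of $\rho(\alpha)$.

\subsection{Part (iii)}
For $m=[\rho,h_0]$ and $\mu>0$, put $\mu m=[\rho,\{\operatorname{Im}z=\mu\}]$.
Conjugating by $z\mapsto z/\mu$ and applying \eqref{eq:lambda}, we see that
this operation multiplies all $\lambda$-lengths by $\mu$. It preserves $\phi$
and, by homogeneity of $\psi_{\tau,t}$, the set $\ttei(\alpha,t)$.

Let $m,m'\in\ttei(\alpha,t)$. If $\phi(m)=\phi(m')$, represent both points
with the same $\rho$. Both horocycles are centred at the attracting fixed
point of $\rho(\alpha)$, so $m'=\mu m$ for some $\mu$, and the
$\lambda$-lengths are proportional. Conversely, if $\ell_\alpha\circ\phi$
agrees at $m$ and $m'$, and $\lambda_e(m')=\mu\lambda_e(m)$ for all
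$e\notin t_1$, then $m'=\mu m$ by (ii). Hence $\phi(m)=\phi(m')$. \qed

\end{document}
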